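\documentclass[prd,aps,onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{\gamma}
\newcommand{\n}{{\mathbf n}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\bPi}{{\boldsymbol\Pi}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title{Explicit two-body worldlines at the third post-Minkowskian order\\ and at leading order in the mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The harmonic-coordinate worldlines of two scattering masses $m_A$, $m_B$ are extended beyond the second post-Minkowskian order. The part of the worldline of $A$ that is linear in $m_B$ is obtained to all orders in $G$, as a single integral along a Schwarzschild geodesic. Its $O(G^3m_A^2m_B)$ term, including radiation reaction, is evaluated in closed form for arbitrary velocity. Together with the geodesic term $O(G^3m_B^3)$, this gives two of the three mass sectors of the third post-Minkowskian solution. The sector $O(G^3m_Am_B^2)$ is not obtained. The results are checked against the known $O(G^2)$ worldlines and against the post-Newtonian dynamics through the 3.5PN order.
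\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the scattering of two nonspinning bodies, $A$ and $B$, in the post-Minkowskian (PM) approximation, where one expands in $G$ and keeps the velocities arbitrary. The 2PM equations of motion in harmonic coordinates go back to Refs.~\cite{WG,Bel}. Bini, Damour and Geralico \cite{BDG} integrated them in closed form. Mogull, Plefka and Stoldt \cite{MPS} then added spin, working in Fourier space at the 2PM order. At order $G^3$, the arbitrary-velocity results on the motion that we know of concern asymptotic quantities, such as impulses and radiative losses (e.g.\ \cite{Bern,Herrmann,JS}). Beyond the geodesic limit, time-dependent $O(G^3)$ orbits have been given as post-Newtonian (PN) expansions \cite{BGR,BBF}. Our purpose is to obtain $O(G^3)$ worldlines without any expansion in the velocity.

The worldline of $A$, parametrized by its Minkowskian proper time, has the mass expansion
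\be\label{mass}
z_A^\alpha(\tau_A)=b_A^\alpha+u_{A-}^\alpha\tau_A+\sum_{k\ge0,\ l\ge1}G^{k+l}m_A^km_B^l\,z^\alpha_{(k,l)}(\tau_A)\,,
\ee
and that of $B$ follows by exchanging the labels. Reference~\cite{BDG} gives the terms with $k+l\le2$. Here we derive:
\begin{itemize}
\item[(i)] all the terms $z_{(k,1)}$, as one quadrature, Eq.~\eqref{master};
\item[(ii)] the 3PM term $z_{(2,1)}$ in closed form, Eqs.~\eqref{zeta} and \eqref{final}, in terms of elementary functions and dilogarithms.
\end{itemize}
The term $z_{(0,3)}$ is only a transcription of geodesic motion, and is given in Sec.~\ref{geod}. Both worldlines are then explicit through $G^3$ at leading order in the mass ratio. Our method does not give the remaining 3PM term, $z_{(1,2)}$.

We do not iterate Einstein's equations. At first order in $m_B$, the displacement of $A$ belongs to the even-parity dipole perturbation of the Schwarzschild metric, which Zerilli found in closed form \cite{Zerilli} (see also \cite{MP}). The link between this perturbation and the recoil of the large body is well known. It was studied in Refs.~\cite{DP,Ori,BCDIS} in the Lorenz gauge of the Schwarzschild background, which differs from the harmonic-coordinate condition used here. The same recoil enters the effective theory of Ref.~\cite{Cheung}. Reading off the motion of a black hole from a transformation between harmonic charts was done at the 1PN order in Ref.~\cite{TP}. We show that the harmonic-coordinate recoil is governed by a single scalar $s$-wave equation, and we solve that equation.

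\section{Setup}\label{setup}

We set $c=1$ and keep the initial data of Ref.~\cite{BDG}: the incoming velocities $u_{A-}$, $u_{B-}$ and the impact parameter $b_A-b_B=b\,\hat b_{AB}$. We write
\be
\g=-u_{A-}\cdot u_{B-}=\cosh\beta\,,\qquad p=\sinh\beta\,,\qquad v=p/\g\,,\qquad M=Gm_A\,,\qquad \mu=Gm_B\,,
\ee
and use the constants
\be
\alpha=\frac{2\g^2-1}{\g^2-1}\,,\quad \sigma=4-\alpha\,,\quad \lambda=3\alpha-\frac94\,,\quad \lambda'=\frac{15}2-\lambda\,,\quad \lambda_3=3\alpha^2+\frac{13}2\alpha-8\,,\quad \kappa=\frac{22}3\,.
\ee

We work in the incoming rest frame of $A$, with origin at $b_A$. At first order in $m_B$ one has $\tau_A=t$, and the displacement of $A$ is a spatial vector $\z(t)$. Vectors in the orbital plane are identified with complex numbers through
\be\label{cplx}
z_A^\alpha=b_A^\alpha+u_{A-}^\alpha t-({\rm Re}\,\z)\,\hat b_{AB}^\alpha+({\rm Im}\,\z)\,\frac{u_{B-}^\alpha-\g u_{A-}^\alpha}{p}\,.
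\ee
The undeflected position of $B$ is thus $b+ivt$. The boundary condition of Ref.~\cite{BDG} is that only the 1PM logarithmic drift survives in the past:
\be\label{bc}
\z-i\mu\g\sigma\,{\rm arcsinh}\,T\to0\quad (t\to-\infty)\,,\qquad T=pt/b\,.
\ee
The bodies are point masses, treated by dimensional regularization, as in the 3PN equations of motion \cite{BDE}.

The field of $A$ alone is the Schwarzschild metric in coordinates $(t,r,{\mathbf N})$, where ${\mathbf N}$ is a unit vector. We define
\be
w=r-2M\,,\qquad f=w/r\,,\qquad \rho=r-M\,,
\ee
so that $(t,\rho{\mathbf N})$ are its harmonic coordinates. At the order needed, $B$ follows a geodesic $(r_B(t),\n(t))$ with specific energy $\g$ and specific angular momentum $pb$. We drop the label on $r_B$ in expressions evaluated along the orbit, and a dot denotes $d/dt$. The geodesic equations imply that the vector $\y=w\,\n$ satisfies
\be\label{F}
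\frac{\ddot\y}{M}={\mathbf F}\equiv\Big(\frac{3\dot r^2}{f}-f\Big)\frac{\n}{r^2}+\frac{6\dot r\,\dot\n}{r}\,.
\ee

\section{Solution at first order in $m_B$, to all orders in $G$}

\subsection{The dipole perturbation}

The linearized problem separates into multipoles around the unperturbed position of $A$. Since $\z$ is a polar vector, only the even-parity dipole matters. In Zerilli's gauge its nonzero components are $h_{ab}={\mathbf h}_{ab}\cdot{\mathbf N}$, with $a,b\in\{t,r\}$. The linearized Einstein equations \cite{MP} include
\begin{align}
\frac fr\partial_r{\mathbf h}_{rr}+\frac{2(r+M)}{r^3}{\mathbf h}_{rr}&=\frac{6\mu\g}{fr^2}\,\n\,\delta\,,\qquad\quad
-\frac fr\partial_t{\mathbf h}_{rr}-\frac{{\mathbf h}_{tr}}{r^2}=\frac{6\mu\g}{fr^2}\,\dot r\,\n\,\delta\,,\nonumber\\
\frac fr\partial_t{\mathbf h}_{tr}+\frac{3M}{r^3}{\mathbf h}_{tt}-\frac{Mf^2}{r^3}{\mathbf h}_{rr}&=\frac{6\mu\g}{fr^2}\,\dot r\,\dot\y\,\delta\,,
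\end{align}
where $\delta=\delta(r-r_B)$. The solution that vanishes for $r<r_B$ is Zerilli's:
\be\label{zer}
({\mathbf h}_{tt},{\mathbf h}_{tr},{\mathbf h}_{rr})=\left(\frac{2(\D+r^3\ddot\D/M)}{rw},\ -\frac{6r\dot\D}{w^2},\ \frac{6r\D}{w^3}\right)\Theta(r-r_B)\,,\qquad \D(t)=\mu\g\,\y(t)\,.
\ee
In this gauge $A$ stays at $r=0$. For $r>r_B$ the perturbation is the Lie derivative of the background metric along
\be\label{ext}
\xi_{\rm ext}^t=-\frac{r^3\,\dot\D\cdot{\mathbf N}}{Mw^2}\,,\qquad \xi_{\rm ext}^r=-\frac{r\,\D\cdot{\mathbf N}}{Mw}\,,\qquad \xi_{\rm ext}^I=-\frac{\Omega^{IJ}\partial_J(\D\cdot{\mathbf N})}{Mw}\,,
\ee
with $\Omega_{IJ}$ the metric of the unit sphere.

\subsection{Harmonic coordinates}

Write the spatial harmonic coordinates of the perturbed metric as $\rho{\mathbf N}+{\boldsymbol\xi}$. They are scalar solutions of the wave equation, so
\be
\Box{\boldsymbol\xi}=\nabla_\alpha\big[(h^{\alpha\beta}-\tfrac12g^{\alpha\beta}h)\nabla_\beta(\rho{\mathbf N})\big]\,.
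\ee
The position of $A$ is determined by the angular average ${\boldsymbol\xi}_0(t,r)$ of ${\boldsymbol\xi}$. Angular divergences average to zero, and Eq.~\eqref{zer} gives
\be
{\cal L}{\boldsymbol\xi}_0=\partial_t\Big[\frac{2r^3}{w^2}\dot\D\,\Theta\Big]+\partial_r\Big[\Big(\frac{4r}{3w}\D+q\,\ddot\D\Big)\Theta\Big]\,,\qquad
{\cal L}\equiv-\frac{r^3}{w}\partial_t^2+\partial_r\,rw\,\partial_r\,,\qquad q\equiv\frac{r^4}{3Mw}\,.
\ee
The average of $\xi_{\rm ext}^\alpha\partial_\alpha(\rho{\mathbf N})$ is $a\D$, with $a=-1/M-4/(3w)$. We therefore set ${\boldsymbol\xi}_0=a\D\,\Theta+{\boldsymbol\psi}$. Using $\partial_rq=(r^3/w)[1/M-2/(3w)]$, one finds that the source of ${\boldsymbol\psi}$ is confined to the orbit:
\be\label{shell}
{\cal L}{\boldsymbol\psi}=\frac{d}{dt}\big(q\dot\D\big)\,\delta-\partial_t\Big[\frac{r^3}{w}\dot r\,a\D\,\delta\Big]-\partial_r\big[rw\,a\D\,\delta\big]\,.
\ee
All the coefficients on the right are evaluated at $r_B$.

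Two boundary conditions are needed. Outside the orbit, ${\boldsymbol\psi}$ measures the departure of our coordinates from those of an unperturbed Schwarzschild metric. The retarded solution has no incoming wave in ${\boldsymbol\psi}$. This fixes ${\boldsymbol\psi}$ up to an affine function of $t$, that is, up to a translation and a boost, which Eq.~\eqref{bc} will determine.

Inside the orbit ${\boldsymbol\psi}={\boldsymbol\xi}_0$ solves the homogeneous equation. The harmonic condition has no source on the worldline of $A$. In $d$ space dimensions, ${\boldsymbol\psi}$ is therefore the expansion in powers of $M$ built on a flat-space solution that is regular at $r=0$. Each power of $M$ comes with $r^{2-d}$, and such terms vanish at $r=0$ by analytic continuation in $d$. The value of the flat-space solution at the origin is thus the harmonic position $\z(t)$ of $A$. With $s$ the Laplace variable conjugate to $t$,
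\be
{\boldsymbol\psi}=\Phi_{\rm reg}(s,r)\,\z\,,\qquad \Phi_{\rm reg}=1+\sum_{k\ge1,\ j\ge0}c_{jk}\,M^js^{2k}r^{2k-j(d-2)}\,.
\ee
The recursion for $c_{jk}$ divides by $e(e+d-2)$, where $e=2k-j(d-2)$. New poles at $d=3$ therefore arise only for $j=2k$ and $j=2k+1$. After their subtraction, $\Phi_{\rm reg}$ solves the $d=3$ equation, and the coefficients of its logarithm-free terms $(Ms)^{2k}$ and $M(Ms)^{2k}/r$, $k\ge1$, are renormalization constants. (The same series occurs in the scattering of scalar waves \cite{CCIS}.) These constants are part of the definition of the coordinates and of the worldline. The result of this section holds for any choice of them.

Through relative order $M^2$, which is the 3PM order, there is only one such constant. It corresponds to a shift of $\z$ proportional to $M^2\ddot\z$, the shift familiar from the 3PN equations of motion \cite{BDE}.

\subsection{The worldline}

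Let $\Phi_{\rm out}$ be the homogeneous solution that decays at large $r$ for ${\rm Re}\,s>0$. Define three retarded kernels, functions of $r$ and of $\Delta=t-t'$, by their Laplace transforms:
\be\label{kernels}
\tilde{\cal G}=\frac{\Phi_{\rm out}}{rw\,(\Phi_{\rm out}\partial_r\Phi_{\rm reg}-\Phi_{\rm reg}\partial_r\Phi_{\rm out})}\,,\qquad
\tilde\Upsilon=\frac{\tilde{\cal G}}{s}\,,\qquad \tilde\Xi=-\frac{rw\,\partial_r\tilde{\cal G}}{s^2}\,.
\ee
For $M=0$ they are ${\cal G}=\delta(\Delta-r)/r$, $\Upsilon=\Theta(\Delta-r)/r$ and $\Xi=\Delta\,\Theta(\Delta-r)$. Their definitions and the wave equation imply
\be\label{rel}
\partial_{t'}\Upsilon=-{\cal G}\,,\qquad \partial_{t'}\Xi=rw\,\partial_r\Upsilon\,,\qquad \partial_r\Xi=-\frac{r^3}{w}{\cal G}\,.
\ee

Green's identity gives $\z(t)=-\int dt'dr\,{\cal G}\,{\cal L}{\boldsymbol\psi}$. Inserting Eq.~\eqref{shell} and using Eq.~\eqref{rel}, we obtain
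\begin{align}
\z&=\int dt'\Big[-{\cal G}\,\frac{d}{dt'}(q\dot\D)+a\D\,\frac{d}{dt'}\partial_{t'}\Xi\Big]\nonumber\\
&=\mu\g\int dt'\Big[\Big(\frac{r{\mathbf F}}3-\frac{2\dot r\dot\y}{3w}\Big)\partial_r\Xi+\frac{\dot\y}{M}\frac{d\Xi}{dt'}+\frac43\dot\n\,\partial_{t'}\Xi\Big]\,,\label{inter}
\end{align}
where $d/dt'$ is taken along the orbit and we integrated once by parts. Equations~\eqref{F} and \eqref{rel} give
\be
\frac{r{\mathbf F}}3-\frac{2\dot r\dot\y}{3w}=\Big(\frac{\dot r^2}{3w}-\frac f{3r}\Big)\n+\frac43\dot r\dot\n\,,\qquad
\frac{\dot r}{w}\partial_{t'}\Xi+\frac fr\partial_r\Xi=r\frac{d\Upsilon}{dt'}\,.
\ee
The integrand is thus $\PP\,d\Xi/dt'-\frac13r\n\,d\Upsilon/dt'$, with $\PP$ defined below. One more integration by parts gives our all-order result:
\be\label{master}
\boxed{\ \z(t)=\mu\g\int\Big[\frac13\,\Upsilon\,d(r\n)-\Xi\,d\PP\Big]\,,\qquad \PP=\frac{\dot\y}{M}+\frac43\dot\n+\frac{\dot r\,\n}{3w}\,.\ }
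\ee
The integral runs along the geodesic of $B$.

Equation~\eqref{master} holds up to an affine function of $t$. Indeed, at order $M^n$ the kernels $\Xi$ and $\Upsilon$ are homogeneous in $(\Delta,r)$ of degrees $1-n$ and $-1-n$, up to logarithms. For $n=0$ they are affine in $t$ inside the light cone. Hence, as $t'\to-\infty$, $\partial_t^2\Xi$ and $\partial_t^2\Upsilon$ decay like $t'^{-2}$ and $t'^{-4}$, up to logarithms. The discarded boundary terms do not contribute to $\ddot\z$, and the integral for $\ddot\z$ converges.

\section{Retarded kernel and geodesic}

\subsection{The kernel through $O(M^2)$}

Introduce the radial variable
\be
R=\frac{2M}{\ln(r/w)}=\rho-\frac{M^2}{3\rho}+O(M^4)\,,\qquad rw\,\partial_r=R^2\partial_R\,.
\ee
The function $u=R\tilde{\cal G}$ satisfies
\be\label{ueq}
\partial_R^2u=s^2\frac{r^4}{R^4}\,u=s^2\Big[1+\frac{4M}R+\kappa\frac{M^2}{R^2}+O(M^3)\Big]u\,.
\ee
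With $x=sR$, define
\be
I_k(x)=s\int_R^\infty d\Delta\,e^{-s\Delta}\ell^{\,k}\,,\qquad \ell=\ln\frac{\Delta+R}{\Delta-R}\,.
\ee
Then $I_0=e^{-x}$. An integration by parts gives $I_k''-I_k=-2kI_{k-1}/x$, and it follows that $(\partial_x^2-1)(I_1-I_0\ln x)=I_0/x^2$. The decaying solution of Eq.~\eqref{ueq} is therefore
\be\label{usol}
u=I_0-2Ms\,I_1+M^2s^2\Big[2I_2+\kappa I_1-\kappa I_0\ln\frac R{r_0}\Big]+O(M^3)\,.
\ee
Since $I_1$ and $I_2$ vanish at $x=0$, this has the normalization \eqref{kernels} for
\be
\Phi_{\rm reg}=1+s^2\Big[\frac{R^2}6+2MR+\kappa M^2\Big(\ln\frac R{r_0}-2\Big)\Big]+O(s^4,M^3)\,.
\ee
The length $r_0$ is the renormalization constant found above.

Using $I_k-xI_k'=s^2\int_R^\infty d\Delta\,\Delta\,e^{-s\Delta}\ell^k$, we get in the time domain
\begin{gather}
R\Upsilon=\sum_{n=0}^2(M\partial_t)^n\big[h_n\Theta(\Delta-R)\big]\,,\qquad
\Xi=\sum_{n=0}^2(M\partial_t)^n\big[\Delta\,h_n\Theta(\Delta-R)\big]+\kappa M^2\delta(\Delta-R)\,,\nonumber\\
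h_0=1\,,\qquad h_1=-2\ell\,,\qquad h_2=2\ell^2+\kappa\ell-\kappa\ln(R/r_0)\,.
\end{gather}
The one-form multiplying $h_n$ in Eq.~\eqref{master} has an explicit primitive. Because $dR/R^2=dr/(rw)$, at fixed $t$
\be\label{Pi}
\frac{d(r\n)}{3R}-\Delta\,d\PP=d\bPi\,,\qquad \bPi=-\Delta\,\PP-\frac{\y}{M}-\frac43\n+\frac{r\n}{3R}\,.
\ee
Label by $+$ the retarded point, defined by $\Delta=R$. Then
\be\label{z3}
\frac{\z}{\mu\g}=\bPi_++M\partial_t\int_{-\infty}^{+}h_1\,d\bPi+M^2\partial_t^2\int_{-\infty}^{+}h_2\,d\bPi-\kappa M^2\partial_t\PP_++O(M^3)\,.
\ee
We call the first term the local part and the rest the tail part.

\subsection{The geodesic through $O(M^3)$}\label{geod}

With $\hat\tau$ the Schwarzschild proper time, the radial equation factorizes as
\be
r^3(dr/d\hat\tau)^2=p^2r^3+2Mr^2-p^2b^2w=p^2(r-r_3)\big[(\rho+\bar a)^2-\bar b^2\big]\,,
\ee
where, up to terms of order $M^4$,
\be
r_3=2M+8(\alpha-1)\frac{M^3}{b^2}\,,\qquad \bar a=\alpha M+4(\alpha-1)\frac{M^3}{b^2}\,,\qquad \bar b^2=b^2+(\alpha-1)(\alpha-5)M^2\,.
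\ee
We use the quasi-Keplerian parametrization $\rho=\bar b\cosh\varphi-\bar a$, and the notation
\be
\varepsilon=\frac M{\bar b}\,,\quad C=\cosh\varphi\,,\quad S=\sinh\varphi\,,\quad k=\frac1C\,,\quad j=\frac SC\,,\quad g=\arctan S\,,\quad n_0=e^{ig}=k+ij\,.
\ee
Then $d\hat\tau/d\varphi=r^{3/2}/(p\sqrt{r-r_3})$, while $dt'/d\hat\tau=\g/f$ and $d\phi/d\hat\tau=pb/r^2$. Expanding and integrating, we find $\n=e^{i(\phi+\chi/2)}$ and $t'=t_0+\bar b\,\bar t'/v$, with
\begin{align}
\phi&=g+\varepsilon\alpha j+\varepsilon^2\Big[\lambda g+\Big(\frac{\alpha^2}2+\frac14\Big)jk\Big]+\varepsilon^3j\Big[\frac{\alpha^3}6+\lambda_3+\Big(\frac{\alpha^3}3+\frac\alpha2\Big)k^2\Big]\,,\nonumber\\
\bar t'&=S+\varepsilon\sigma\varphi+\frac{15}2\varepsilon^2g+\varepsilon^3\Big(\frac{15}2\alpha+10\Big)j\,,\nonumber\\
\frac\chi2&=\varepsilon\alpha+\frac\pi2\varepsilon^2\lambda+\varepsilon^3\Big(\frac{\alpha^3}6+\lambda_3\Big)\,,\nonumber\\
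vt_0&=\bar a-M\sigma\ln\frac{\bar b}b+M\Big[\frac{15\pi}4\varepsilon+\Big(\frac{15}2\alpha+10\Big)\varepsilon^2\Big]\,.\label{orbit}
\end{align}
Here $\chi$ is the scattering angle. The time $t_0$ is fixed by imposing the analogue of Eq.~\eqref{bc} on $B$.

The Minkowskian proper time of $B$ obeys $(d\tau_B/d\hat\tau)^2=f+\g^2(f^{-2}-1)-M^2p^2b^2/r^4$. With the same boundary condition,
\begin{align}
p\tau_B={}&\bar bS+\bar a+M\g^2\sigma\Big(\varphi-\ln\frac{\bar b}b\Big)+M\varepsilon\Big[\Big(10\g^2-2\g^4-\frac{p^2}4\Big)\Big(g+\frac\pi2\Big)-\frac{p^2}4jk\Big]\nonumber\\
&+M\varepsilon^2\Big[\big(4\g^6-22\g^4+44\g^2+8\alpha-8\big)(1+j)+\frac13\Big(\g^4-\frac72\g^2+1\Big)(2+2j+jk^2)\Big]\,.\label{tauB}
\end{align}
Replacing $(t,\z)$ by $(t',\rho\n)$ on the right of Eq.~\eqref{cplx} gives $z_B$ through $O(G^3m_A^3)$ in parametric form. After exchanging $A$ and $B$, this is the term $z_{(0,3)}$ of Eq.~\eqref{mass}.

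\section{Solution at order $G^3$}

\subsection{Local part}

Define the dimensionless variables
\be
\bar t=\frac{v(t-t_0)}{\bar b}=\frac{\sinh\theta}{\g}\,,\qquad X=\frac{v\Delta}R\,.
\ee
Then $M\partial_t=\varepsilon v\,\partial_{\bar t}$ and $\ell=\ln[(X+v)/(X-v)]$. Along the orbit, $X$ goes from $1$ in the remote past to $v$ at the retarded point. The variables $\bar t$, $X$ and $\varphi$ are related by
\be\label{tbar}
\bar t=S+XC+\varepsilon\delta_1+\varepsilon^2\delta_2\,,\qquad \delta_1=\sigma\varphi-\alpha X\,,\qquad \delta_2=\frac{15}2g-\frac{Xk}3\,.
\ee
Substituting the geodesic \eqref{orbit} in Eq.~\eqref{Pi} gives
\be
e^{-i\chi/2}\,\bPi=-\frac{1+i\bar t}{\varepsilon}+\Pi_0+\varepsilon\Pi_1+\varepsilon^2\Pi_2\,,
\ee
where, as functions of $X$ and $\varphi$,
\begin{align}
\Pi_0={}&\alpha(C+XS)+i\sigma\varphi-i\Big(\alpha-\frac{11}3\Big)X\,,\nonumber\\
\Pi_1={}&\Big(\lambda g+\frac i2\alpha^2\Big)(S+XC)+i\lambda'g+\frac7{24}+K(X,n_0)\,,\nonumber\\
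\Pi_2={}&(\lambda_3+i\alpha\lambda g)(C+XS)+\Big(\frac\alpha6+\frac19\Big)k^2n_0+\Big(4-\frac73\alpha-3\alpha^2\Big)k+i\Big(14+\frac{21}4\alpha-3\alpha^2\Big)j\nonumber\\
&+X\Big[-\frac{11}3\lambda g+\Big(\frac{17}4-\frac{11}6\alpha-\frac23\alpha^2\Big)jk+i\Big(\frac76\alpha^2-\frac94\alpha\Big)\nonumber\\
&\qquad\ +i\Big(\frac{52}9-\frac{21}4\alpha+\frac23\alpha^2\Big)k^2-i\Big(\frac\alpha2-\frac56\Big)k^3n_0\Big]\,,\label{Pin}
\end{align}
and
\be\label{K}
K(X,n)=\frac{n^2}{24}+iX\Big[\Big(\frac23\alpha-\frac{35}{24}\Big)n-\frac{11}{3n}-\frac{n^3}{24}\Big]\,.
\ee

The local part is the value at $X=v$. At zeroth order the retarded point is $\varphi=\theta-\beta$. There we define
\be
Y_+=\frac{\cosh\theta}{\g}\,,\qquad U=\frac{d\Pi_0}{d\bar t}=\frac{\alpha\bar t+i\sigma}{Y_+}\,.
\ee
The displacement of the retarded point is included by Lagrange inversion of Eq.~\eqref{tbar}. It replaces any function $Q$ by $Q-\delta\,Q'+\frac12(\delta^2Q')'$, where $\delta=\varepsilon\delta_1+\varepsilon^2\delta_2$. From here on, a prime on a function denotes $d/d\bar t=Y_+^{-1}d/d\theta$.

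\subsection{Tail part}

At zeroth order in $\varepsilon$, the variables $X=(\bar t-S)/C$ and $Y=C+XS$ satisfy
\be
Y-iX=(1-i\bar t)\,n_0\,,\qquad X^2+Y^2=1+\bar t^2\,,\qquad \frac{\partial\varphi}{\partial\bar t}\Big|_X=\frac1Y\,,
\ee
and $Y$ goes from $-\bar t$ to $Y_+$ along the path. For a function $h(X)$ we integrate by parts, writing
\be
\int_{-\infty}^+h\,d\bPi=\br{\bPi}_h+\hbox{(affine in $\bar t$)}\,,\qquad \br{Q}_h\equiv h(1)\,Q_++\int_{-\infty}^+(Q_+-Q)\,dh\,.
\ee
The subscript is omitted when $h=\ell$, for which $h(1)=2\beta$.

Terms of $\bPi$ that depend on $X$ alone, or are affine in $\bar t$ alone, add only constants to $\z$. We drop them and use Eq.~\eqref{tbar} to expand at fixed $(X,\bar t)$:
\be\label{PiX}
e^{-i\chi/2}\bPi\simeq\alpha Y+i\sigma\varphi+\varepsilon\Big[(\lambda\bar t+i\lambda')g+K(X,n_0)-(\alpha\bar t+i\sigma)\frac{\sigma\varphi-\alpha X}{Y}\Big]\,.
\ee
The $\bar t$ derivative of the zeroth-order term is $(\alpha\bar t+i\sigma)/Y$. The factors $1/Y$ cause no singularity, because
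\be\label{dl}
d\ell=-\frac{2v\,dX}{X^2-v^2}=\frac{2vY\,dY}{X(Y_+^2-Y^2)}\,.
\ee

It remains to evaluate the brackets. Introduce the retarded ($+$) and advanced ($-$) quantities
\be
A_\pm=\frac{\cosh(\theta\mp\beta)}{\cosh\theta}\,,\qquad g_\pm=\arctan\sinh(\theta\mp\beta)\,,\qquad n_\pm=e^{ig_\pm}\,,
\ee
together with $\Lambda=\ln[p(1-\tanh\theta)]$. Along the path,
\be\label{ll}
\ell=\ln\frac{\tan\frac12(g_--g)}{\tan\frac12(g_+-g)}\,,\qquad \frac{Y_+}{Y}d\ell=d\tilde\ell\,,\qquad
\tilde\ell=\ln\frac{\sin(g_--g)}{\sin(g_+-g)}=\ln\left[\frac{A_+}{A_-}\,\frac{\sinh(\theta+\beta)-S}{\sinh(\theta-\beta)-S}\right].
\ee
The variable $\omega=\sqrt{A_+A_-}\,\cos\frac12(g_--g)/\cos\frac12(g_+-g)$ runs from $e^{-\beta}A_+$ to $1$, and satisfies
\be\label{om}
\ell-\tilde\ell=\ln\frac{A_+A_-}{\omega^2}\,,\qquad \ell=\ln\frac{A_+A_--\omega}{\omega(1-\omega)}\,.
\ee
Equations~\eqref{om} and \eqref{dl} give at once
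\be
\br{1/Y}=\frac{2\ln A_+}{Y_+}\,,\qquad \br{X/Y}=\frac{2v\Lambda}{Y_+}\,.
\ee

Three brackets involve dilogarithms. The first is
\be
Q_1\equiv Y_+\br{\varphi/Y}=2(\theta-\beta)\ln A_++\int_{-\infty}^{\theta-\beta}\ln\frac{\sinh(\theta+\beta)-S}{\sinh(\theta-\beta)-S}\,d\varphi\,.
\ee
The factorization $\sinh x-\sinh\varphi=\frac12e^{-\varphi}(1-e^{\varphi-x})(1+e^{\varphi+x})$ yields
\be\label{Q1}
Q_1=2(\theta-\beta)\ln A_++\frac{\pi^2}6-\Li(e^{-2\beta})+\Li(-e^{2\theta-2\beta})-\Li(-e^{2\theta})\,.
\ee

The second is
\be
Q_2\equiv Y_+\br{1/Y}_{\ell^2}=4\beta^2-4\int_{e^{-\beta}A_+}^1\ell\,\frac{d\omega}{\omega}\,.
\ee
Differentiating with respect to $\theta$ gives $dQ_2=4\beta\,d\ln(A_+/A_-)+4\Lambda\,d\ln(A_+A_-)$. Moreover $e^\Lambda=A_+-e^{-\beta}=e^\beta-A_-$, and $Q_2\to4\beta^2$ as $\theta\to-\infty$. Hence
\be\label{Q2}
Q_2=2\ln^2A_++4\beta\ln A_+-2\beta^2+4\Li(e^{-\beta}/A_+)-4\Li(e^{-\beta}A_-)\,.
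\ee

The third is $J\equiv\br{g}+\pi\beta=\int\ell\,dg$. By the first of Eqs.~\eqref{ll},
\begin{gather}
J={\cal C}\Big(g_++\frac\pi2\Big)-{\cal C}\Big(g_-+\frac\pi2\Big)+{\cal C}(g_--g_+)\,,\nonumber\\
{\cal C}(x)=-\int_0^x\ln\tan\frac y2\,dy={\rm Im}\big[\Li(e^{ix})-\Li(-e^{ix})\big]\,.\label{J}
\end{gather}

The function $K$ is a polynomial in $(X,Y)$, even under $(X,Y)\to(-X,-Y)$. We divide it by $X^2-v^2$ and use
\be
\br{1}=2\beta\,,\qquad \br{XY}=2v(Y_+\Lambda+Y_++\bar t)\,,\qquad \br{(X^2-v^2)Q}=2v\int Q\,dX\,.
\ee
Up to a constant, $\br{K}$ is then equal to
\begin{align}
\hat K={}&(\beta+\Lambda)K(v,n_+)+(\beta-\Lambda)K(-v,n_-)+2iv\Big[\Big(\frac23\alpha-\frac{35}{24}\Big)n_+-\frac{11}{3n_+}-\frac{n_+^3}{72}\Big]\nonumber\\
&+\frac{n_++i}{12}\big[n_+-n_--iv(n_+^2+n_-^2)\big]\,.\label{Khat}
\end{align}

The terms $\ln(R/r_0)$ and $\PP_+$ in Eq.~\eqref{z3} are needed only on the straight line. There, up to a constant, $\PP/v$ equals $P_0=-\alpha j+i(\alpha-\frac{11}3)k$, and
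\be
\partial_{\bar t}\int^+\ln C\,d\Pi_0=U\ln C_++\int^+jP_0\,d\varphi\,,\qquad jP_0+\frac{dP_0}{d\varphi}=-\alpha\,.
\ee
These two terms therefore add up to $\kappa\varepsilon^2v^2\big\{\alpha/Y_+-[U\ln(\bar bC_+/r_0)]'\big\}$.

\subsection{The result}

Collecting the local and tail parts order by order in $\varepsilon$, we obtain
\begin{align}
\zeta_0={}&\Pi_0\,,\nonumber\\
\zeta_1={}&\Pi_1-\delta_1U-4v\,(U\ln A_++\alpha\beta)\,,\nonumber\\
\zeta_2={}&\Pi_2-\delta_2U-\delta_1\Pi_1'+\frac{\kappa v^2\alpha}{Y_+}-2v\big[(\lambda\bar t+i\lambda')J+\hat K\big]'\nonumber\\
&+\left\{U\left[\frac{\delta_1^2}2+2v\sigma Q_1+v^2\Big(2Q_2-4\alpha\Lambda+\kappa\ln\frac{r_0A_+}{\bar b\cosh\theta}\Big)\right]\right\}'\,.\label{zeta}
\end{align}
Here $\Pi_n$ and $\delta_n$ are evaluated at $X=v$, $\varphi=\theta-\beta$. The constant in $\zeta_1$ is chosen so that all the tail terms vanish as $\bar t\to\pm\infty$.

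The affine function of $t$ is thus fixed by the local part. On the incoming leg, $\rho\n=b+i(vt'-M\sigma\varphi)+o(1)$, where $\varphi\simeq{\rm arcsinh}\,T-\beta$ at the retarded point. Equation~\eqref{Pi} then gives
\be\label{asy}
\bPi_+\to-\frac{b+ivt}{M}+i\Big[\sigma({\rm arcsinh}\,T-\beta)-\Big(\alpha-\frac{11}3\Big)v\Big]\,.
\ee
The retarded solution satisfying Eq.~\eqref{bc} is therefore
\be\label{final}
\boxed{\ \frac{\z(t)}{\mu\g}=e^{i\chi/2}\Big[\zeta_0+\varepsilon\zeta_1+\varepsilon^2\zeta_2-\frac{1+i\bar t}{\varepsilon}\Big]+\frac{b+ivt}{M}+i\Big[\sigma\beta+\Big(\alpha-\frac{11}3\Big)v\Big]+O(M^3)\,.\ }
\ee
The poles in $1/M$ cancel. The constants $\bar b$, $\chi$ and $t_0$ are the polynomials in $M$ determined in Sec.~\ref{geod}, and the coefficient of $\mu M^2$ in $\z$ is the 3PM term $z_{(2,1)}$.

The advanced solution follows by time reversal about the periastron, $\zeta_n(\bar t)\to\overline{\zeta_n(-\bar t)}$, with the affine term again fixed by Eq.~\eqref{bc}. As in Ref.~\cite{BDG}, we define the conservative and radiation-reaction parts as the half sum and half difference of the retarded and advanced solutions.

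\section{Some consequences and checks}

\subsection{The 1PM and 2PM worldlines}

At $M=0$, Eq.~\eqref{final} reduces to
\be
\z=\mu\Big[\alpha\big(T+\sqrt{1+T^2}\big)+i\g\sigma\,{\rm arcsinh}\,T\Big]\,,
\ee
which is the 1PM solution. At the next order it gives $(\mu M\g/b)(\zeta_1+i\alpha\zeta_0-\alpha U)$, plus an affine term. To compare with Ref.~\cite{BDG} one uses
\be
4\ln A_+=2\ln\frac{T^2+\g^2}{T^2+1}-4\,{\rm arctanh}\frac{vT}{\sqrt{1+T^2}}\,,\qquad
g_+=\arctan\frac T\g+\arctan\frac{\sqrt{1+T^2}}p-\frac\pi2\,.
\ee
Both components agree, up to additive constants, with the conservative and radiation-reaction $m_Am_B$ entries of Tables II and III of that reference. No use has been made here of the 2PM equations of motion.

\subsection{Post-Newtonian expansion and the value of $r_0$}

The PN expansion is most easily taken from Eq.~\eqref{inter}, rewritten as
\be
\frac{\z}{\mu\g}=\int dt'\Big[R{\cal G}\,{\mathbf W}-\Xi\,{\mathbf F}-\frac43\dot\n\,\partial_t\Xi\Big]\,,\qquad
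{\mathbf W}=\frac r{3R}\Big[\Big(1-\frac{\dot r^2}{f^2}\Big)\n-\frac{4r\dot r}{f}\dot\n\Big]\,.
\ee
We expand Eq.~\eqref{usol} for small $x$, using $I_1=e^{-x}(\ln2x+\g_{\rm E})+e^xE_1(2x)$. Through 3PN the logarithms of $s$ cancel. The time-even part of $\z/(\mu\g)$ is $-\y/M-\frac43\n+\sum_k(d/dt)^k{\mathbf T}_k$, with
\begin{gather}
{\mathbf T}_0={\mathbf W}+{\mathbf F}\Big[\frac{R^2}2+4MR+\kappa M^2\Big(\ln\frac R{r_0}-1\Big)\Big]\,,\qquad {\mathbf T}_1=\frac23(R^2+8MR)\,\dot\n\,,\nonumber\\
{\mathbf T}_2=\frac{R^2}2{\mathbf W}+\frac{R^4}8{\mathbf F}-\frac29MR\,\n\,,\qquad {\mathbf T}_3=\frac{R^4}6\dot\n\,,\qquad {\mathbf T}_4=\frac{R^4}{144}\n\,.
\end{gather}
Through 3.5PN, the time-odd part comes from the term $-s\Phi_{\rm reg}$ of $\tilde{\cal G}$.

Let ${\mathbf x}=\rho\n$, ${\mathbf V}=\dot{\mathbf x}$ and $m=M/\rho$. Eliminating the accelerations with the geodesic equations, we find, in the center-of-mass frame, $\z=-(\mu/M)[(1+{\cal P}){\mathbf x}+{\cal Q}{\mathbf V}]$ with
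\begin{align}
{\cal P}={}&\frac{V^2-m}2+\Big[\frac38V^4+\frac m8(19V^2-\dot\rho^2)+\frac74m^2\Big]\nonumber\\
&+\Big[\frac5{16}V^6+\frac m{16}(53V^4-5\dot\rho^2V^2+\dot\rho^4)+m^2\Big(\frac{101}{12}V^2-\frac73\dot\rho^2\Big)+m^3\Big(\frac{22}3\ln\frac\rho{r_0}-\frac{196}9\Big)\Big]\nonumber\\
&+m^2\dot\rho\Big[\frac{52}{15}m-\frac2{15}V^2-\frac85\dot\rho^2\Big]\,,\nonumber\\
\frac{\cal Q}M={}&-\frac74\dot\rho+\frac45(V^2-2m)+\dot\rho\Big[\frac5{12}\dot\rho^2-\frac{15}8V^2-\frac{235}{24}m\Big]\nonumber\\
&+\Big[\frac67V^4+m\Big(\frac6{35}V^2+\frac{44}{15}\dot\rho^2\Big)-\frac{172}{105}m^2\Big]\,.\label{PQ}
\end{align}

Through 3PN this is the extreme-mass-ratio limit of Eqs.~(3.6)--(3.8) of Ref.~\cite{BI}. There the coefficient of $m^3$ reads $\frac{22}3\ln(\rho/r_A')-\frac{14351}{1260}$, where $r_A'$ is the usual gauge constant of the 3PN equations of motion. The two conventions coincide when
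\be\label{r0}
r_0=r_A'\,e^{-4363/3080}\,.
\ee
Since $r_0$ does not depend on the velocity, this fixes it in Eq.~\eqref{zeta} for all $\g$. Every other coefficient agrees with no adjustment. In particular, the coefficient $22/3$ of the 3PN logarithm is the $M^2$ coefficient of $(r/R)^4$ in Eq.~\eqref{ueq}. The same number governs the running of scalar $s$-waves \cite{CCIS}.

Differentiating Eq.~\eqref{PQ} twice gives the 3.5PN acceleration. Its 3PM part is
\be
\frac{G^3m_A^2m_B}{\rho^4}\Big[\dot\rho\Big(\frac{5812}{105}V^2-\frac{288}5\dot\rho^2\Big)\n+\Big(\frac{48}{35}V^2+\frac{44}{15}\dot\rho^2\Big){\mathbf V}\Big]\,,
\ee
in agreement with the harmonic-coordinate result of Ref.~\cite{NB} for $A$ at rest.

A further check involves the dilogarithms. At small $v$, the terms proportional to $\ln v$ in $\Lambda$, $Q_1$, $Q_2$ and $J$ have the coefficients $1$, $-2\beta$, $4\ln(A_+A_-)$ and $g_+-g_-$, respectively. In $\zeta_2$ they combine into $-4v\ln v\,(\zeta_1^{\rm rr})'$, where $\zeta_1^{\rm rr}$ is the part of $\zeta_1$ that is odd under $(v,\beta)\to(-v,-\beta)$. This is the tail correction to radiation reaction, and it shows that $\ln v$ first enters at the 4PN order.

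\subsection{Asymptotic changes}

Let $\hat{\mathbf v}_{\rm in}=i$ and $\hat{\mathbf v}_{\rm out}=ie^{i\chi}$ be the asymptotic directions of motion of $B$. The tail terms vanish at both ends. Equation~\eqref{asy} also holds on the outgoing leg, with the outgoing asymptote in place of $b+ivt$ and $\hat{\mathbf v}_{\rm out}$ in place of the overall factor $i$. The impulse is therefore
\be
\Delta{\mathbf p}_A=-m_B\,p\,(\hat{\mathbf v}_{\rm out}-\hat{\mathbf v}_{\rm in})=-\Delta{\mathbf p}_B\,.
\ee
The coefficient of $(M/b)^3$ in $\chi/2$ is $(64\g^6-120\g^4+60\g^2-5)/(3p^6)$, the known test-mass value \cite{Bern}.

The terms of Eq.~\eqref{asy} that are odd in $(v,\beta)$ leave a permanent radiation-reaction displacement,
\be\label{shift}
\z^{\rm rr}(+\infty)=\frac G2\,{\cal I}(\g)\,\Delta{\mathbf p}_A\,,\qquad {\cal I}(\g)=\frac{2\sigma\beta}v+2\alpha-\frac{22}3\,.
\ee
This ${\cal I}(\g)$ is the function that controls the $O(G^2)$ loss of angular momentum \cite{Damour,BDG}. At that order, Eq.~\eqref{shift} and its analogue for $B$ reproduce the loss. Our solution shows that Eq.~\eqref{shift} remains valid at order $G^3m_A^2m_B$, with $\Delta{\mathbf p}_A$ the 2PM-accurate impulse.

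\section{Conclusions}

We have reduced the harmonic-coordinate motion of a body, at first order in the mass of its companion and to all orders in $G$, to the quadrature \eqref{master}. We evaluated it in closed form through the third post-Minkowskian order, for arbitrary velocity and with radiation reaction included. The new term contains three dilogarithmic functions, $Q_1$, $Q_2$ and $J$. It also contains one gauge constant, which Eq.~\eqref{r0} relates to that of the 3PN equations of motion.

The formulas provide benchmarks for PN calculations in harmonic coordinates, and for two-loop calculations of trajectories along the lines of Ref.~\cite{MPS}. Higher orders in $Gm_A$ require only further terms in Eqs.~\eqref{ueq} and \eqref{orbit}, together with a choice of the further renormalization constants.

For comparable masses the 3PM solution is still incomplete. The missing term, $O(G^3m_Am_B^2)$, describes the self-force on $A$ at second order in the field of $B$. It involves the radiative multipoles and cannot be obtained from the dipole alone.

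\end{document}
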